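\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathbb V}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ss}{\mathsf S}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Stable trapping without resonances\\ for the semiclassical Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trapped set of positive Liouville measure is expected to produce resonances close to the real axis, in a number proportional to its volume. We show that this is false for Dirac operators on $\R^3$ with smooth, compactly supported, Hermitian potentials independent of $\hbar$. In our example the trapped set has nonempty interior, yet near the trapping energy there are no resonances of width $\Oc(\hbar\log(1/\hbar))$. A second potential with exactly the same classical Hamiltonians has resonances of width $\Oc(\hbar^\infty)$. The proofs use a complexified symmetry, a positive commutator and the twist theorem.
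\end{abstract}

\tableofcontents

\section{Introduction}

A guiding principle of scattering theory is that resonances near the real axis reflect the classical trajectories which never escape. Its quantitative form is a Weyl law: in three dimensions each cell of volume $(2\pi\hbar)^3$ in the trapped set should carry one long-lived state. Upper bounds of this kind hold in great generality. The converse question is whether a trapped set of positive Liouville measure must produce resonances near the real axis. As far as we know it has been open, even if one asks for a single resonance.

We answer it in the negative for the semiclassical Dirac operator
\[
\D=-i\hbar\,\alpha\cdot\nabla+m\beta+\V(x)\qquad\text{on }L^2(\R^3;\C^4),
\]
where $\V$ is smooth, Hermitian, compactly supported and independent of $\hbar$. Given an energy $E>m$, we write down potentials $\V_k$, $k\in\Z$, for which the eigenvalues of the symbol of $\D$ do not depend on $k$. The flow of the largest eigenvalue traps an open subset of the energy surface, and these trajectories stay away from all eigenvalue crossings. For $k=0$ there are resonances of width $\Oc(\hbar^\infty)$ near $E$, as expected. For $k\ne0$ and any $\Lambda$, there is no resonance of width at most $\Lambda\hbar\log(1/\hbar)$ in a fixed energy window around $E$ once $\hbar$ is small. This is the resonance free region of a \emph{nontrapping} problem. Thus the Weyl law fails, and the classical Hamiltonians do not even decide whether narrow resonances exist.

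Upper bounds in terms of the size of the trapped set are due to Sj\"ostrand \cite{Sj}, Stefanov \cite{St03} and Sj\"ostrand and Zworski \cite{SZ}. Lower bounds are known when the trapped set has additional structure: a potential well \cite{HS86,NSZ}, an elliptic orbit or a family of invariant tori \cite{TZ,St99,Po}, or a positive measure of periodic orbits \cite{PZ}. The closest earlier work is that of Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ}. They constructed operators, among them a matrix Schr\"odinger operator, with far fewer resonances than the fractal dimension of the trapped set suggests. What is new here is that the trapped set has full dimension and the trapping is stable. The logarithmic region was obtained for nontrapping scalar operators by Martinez \cite{Ma}, and for systems with an escape function by Assal \cite{As}, among others. Because of the trapping, our operators have no escape function.

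The idea behind the example is as follows. An electromagnetic or mass term alone would not be twisted, so we add a coupling of the two chiralities whose phase winds $k$ times round the $x_3$-axis in the northern hemisphere and is constant in the southern one. The classical flow does not see this phase and conserves angular momentum about the axis. A quantum state, however, changes its angular momentum by $-k\hbar$ on every revolution and slowly drifts out of the trap. This is an effect of Berry curvature \cite{EW}, of the same kind as the topological frequency conversion of Martin, Refael and Halperin \cite{MRH}.

The proofs do not rely on this picture. Instead we show that a rotation followed by a chiral gauge transformation adds a real multiple of a fixed potential to $\D$. By analyticity, \emph{complex} multiples do not move the resonances either, so we may add an absorbing term which restores a positive commutator. The use of a complexified rotation to keep resonances fixed goes back to Christiansen's work on complex potentials \cite{Ch}.

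The construction needs the spinor degrees of freedom, and our potentials are not purely electromagnetic. The question remains open for scalar Schr\"odinger operators and for obstacles. For the general theory of Dirac resonances we refer to \cite{Kh,Du}.

\section{Preliminaries}

\noindent\textbf{Notation}. Constants denoted by $C$ are independent of $\hbar$. For $x\in\R^3\setminus\{0\}$ we write
\[
r=|x|,\qquad y=\log r,\qquad \omega=x/r.
\]
The azimuthal angle about the axis $\R e_3$ is $\varphi$. Rectangles in $\C$ are written $[a,b]+i[c,d]$.

\medskip
\noindent\textbf{Operators}. The norm of $L^2=L^2(\R^3;\C^4)$ is $\|\cdot\|$, and $H^1$ carries the norm $\|u\|+\|\hbar\nabla u\|$. We use the analytic Fredholm theorem in this form: an entire family of Fredholm operators which is invertible at one point is invertible outside a discrete set.

\medskip
\noindent\textbf{Pseudodifferential operators}. The class $\Ss(\langle\xi\rangle^s)$ consists of the matrix symbols all of whose derivatives are $\Oc(\langle\xi\rangle^s)$. The semiclassical Weyl quantization of $a$ is $a^w$, and $a^wb^w=(a\#b)^w$; see \cite[Chapter 7]{DS}. We need a simple version of the conjugation by logarithmic weights used in \cite{Ma,SZ}.

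\begin{lemma}\label{conj}
Let $g\in C_0^\infty(T^*\R^3)$ be real and scalar, let the symbol of $A$ be bounded in $\Ss(\langle\xi\rangle)$, and let $\theta=\Lambda\hbar\log(1/\hbar)$ with $\Lambda>0$ fixed. Then $e^{\pm\theta g^w/\hbar}$ preserve $H^1$, and
\[
e^{-\theta g^w/\hbar}Ae^{\theta g^w/\hbar}=A+\frac\theta\hbar[A,g^w]+\Oc_{L^2\to L^2}(\theta^2).
\]
\end{lemma}

\begin{proof}
The first claim holds because $g^w$ maps $L^2$ to $H^1$. Put $A_0=A$ and $A_{N+1}=[A_N,g^w]$. Since $g$ is scalar and compactly supported, $\|A_N\|\le C_N\hbar^N$ for $N\ge1$. Expand $t\mapsto e^{-tg^w}Ae^{tg^w}$ by Taylor's formula and set $t=\theta/\hbar$. The term of order $N\geq1$ is $\Oc(\theta^N)$. The remainder of order $N$ is $\Oc(\theta^N\hbar^{-2\Lambda\|g^w\|})$, which is $\Oc(\theta^2)$ if $N$ is large.
\end{proof}

\section{Dirac Hamiltonians and trapped sets}

\noindent\textbf{The free Dirac operator}. The speed of light is $1$ and the mass is $m>0$. With $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, we use the chiral representation on $\C^2\otimes\C^2$:
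\[
\alpha_l=\sigma_3\otimes\sigma_l,\qquad \beta=\sigma_1\otimes I,\qquad
\Gamma=\sigma_3\otimes I,\qquad \Sigma_l=\Gamma\alpha_l=I\otimes\sigma_l .
\]
The chirality $\Gamma$ commutes with $\alpha_l$ and $\Sigma_l$, and anticommutes with $\beta$. The angular momentum
\[
J=-i\partial_\varphi+\tfrac12\Sigma_3
\]
commutes with $\alpha\cdot\nabla$, $\beta$, $\Gamma$ and $\Sigma_3$. It also commutes with $\Sigma\cdot v(x)$ if the vector field $v$ is invariant under rotations about $e_3$.

\medskip
\noindent\textbf{Hamiltonian flow}. The symbol of $\D$ is $d(x,\xi)=\alpha\cdot\xi+m\beta+\V(x)$. Let $\lambda(x,\xi)$ be its largest eigenvalue. On the open set where $\lambda$ is simple, it is smooth and generates a Hamiltonian flow.

\begin{definition}
The set $\mathcal T(E')$ consists of the points of $\{\lambda=E'\}$ whose trajectory stays, for all positive and negative times, in a compact set on which $\lambda$ is simple.
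\end{definition}

These points are trapped whatever convention one adopts at eigenvalue crossings.

\medskip
\noindent\textbf{Twisted potentials}. Fix $E>m$, and fix smooth real functions of one variable as follows.

\begin{assumption}\label{prof}\
\begin{enumerate}
\item[(i)] $\kappa$ is nondecreasing, $\kappa=0$ on $(-\infty,-\frac14]$ and $\kappa=1$ on $[\frac14,\infty)$.
\item[(ii)] $\phi\in C_0^\infty((\frac12,1))$ is nonnegative, and positive on $[0.7,0.8]$.
\item[(iii)] $n_0(y)=Ee^y$ for large $|y|$, $n_0=1$ on $[1,3]$, and $n_0'>0$ outside $[1,3]$.
\item[(iv)] $n_1\in C_0^\infty(\R)$, and $n_1(y)=y/\pi+\frac14\cos(y-2)$ on $[0,4]$.
\item[(v)] $\chi,\tilde\chi\in C_0^\infty(\R)$, $\chi=1$ near $[0,4]$ and $\tilde\chi=1$ near $\supp\chi$.
\item[(vi)] $M(r)=0$ for $r\le R_1$, $M(r)=m$ for large $r$, and $\sup|(rM)'|<E$. Here $R_1$ is so large that $\tilde\chi$, $n_1$ and $n_0-Ee^y$ are supported in $\{y<\log R_1\}$.
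\end{enumerate}
\end{assumption}

Since $m<E$, condition (vi) is met by letting $M$ increase slowly as a function of $\log r$. For $k\in\Z$ and a small parameter $\delta>0$, independent of $\hbar$, put $n=n_0+\delta n_1$ and
\begin{equation}\label{W}
W_k=\bigl(1+y\kappa'(\omega_3)\bigr)\,\Sigma\cdot(e_3-\omega_3\omega)
+\bigl(\phi(\omega_3)e^{ik\varphi\Gamma}+\phi(-\omega_3)\bigr)\beta\Sigma_3 .
\end{equation}
We define $\V_k$ by
\begin{equation}\label{U}
U_k:=m\beta+\V_k=E-\frac{n(y)}r+M(r)\beta+\frac\delta r\,\chi(y)W_k .
\end{equation}
The corresponding operator is $\D_k$ and its symbol is $d_k$. Thus $\D_0$ is the untwisted operator, not the free one.

The matrix $e^{ik\varphi\Gamma}\beta\Sigma_3$ is Hermitian, and $\phi(\omega_3)$ vanishes near the axis. Moreover $U_k=0$ near the origin and $U_k=m\beta$ for large $r$. Hence $\V_k$ is smooth, Hermitian and compactly supported. We shall also use the compactly supported functions
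\begin{equation}\label{K}
K(x)=\tilde\chi(y)\kappa(\omega_3),\qquad S(x)=\Sigma\cdot\nabla K(x).
\end{equation}

\section{Distortion and resonances}

The resonances we consider are the poles of the cutoff resolvent of $\D_k$, continued from the upper half-plane across $(m,\infty)$. We recall how they are realized as eigenvalues.

Let $f(r)$ be smooth and real, equal to $1$ for large $r$, and equal to $0$ on an open ball centred at the origin which contains $\supp\V_k\cup\supp K$. Put $F(x)=f(r)x$. For small real $\mu$ the map
\[
\mathcal U_\mu u(x)=\det(I+\mu\nabla F(x))^{1/2}\,u(x+\mu F(x))
\]
is unitary. The coefficients of $\D_k^\mu=\mathcal U_\mu\D_k\mathcal U_\mu^{-1}$ are analytic in $\mu$, so we may take $\mu=i\theta$ with $\theta>0$ small.

The essential spectrum of $\D_k^{i\theta}$ is the curve $(1+i\theta)^2(z^2-m^2)\in[0,\infty)$. Off this curve $\D_k^{i\theta}-z$ is Fredholm of index zero, and the resonances between $(m,\infty)$ and the curve are the eigenvalues there. See \cite[Section 4]{Kh} and \cite[Section 3, Theorem 1]{Du}. Near $E$ the curve lies below the real axis at a distance comparable to $\theta$. So there are $a_0,c_0,\theta_0>0$, independent of $\hbar$, with the following property.

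\medskip
\noindent\textbf{(P)}: \textit{Let $0<\theta<\theta_0$ and $z\in[E-a_0,E+a_0]+i[-c_0\theta,0]$. Then $\D_k^{i\theta}-z:H^1\to L^2$ is Fredholm of index zero, and it fails to be invertible exactly when $z$ is a resonance.}

\medskip
For a scalar symbol $b$ write $\Cc(b)=\frac i\hbar[\D_k,b^w]$. Since $\partial_\mu\mathcal U_\mu|_{\mu=0}=\frac i\hbar(f\,x\cdot\xi)^w$, Taylor's formula gives
\begin{equation}\label{taylor}
\D_k^{i\theta}=\D_k-i\theta\,\Cc(f\,x\cdot\xi)+\theta^2R_\theta .
\end{equation}
The symbols of $\Cc(f\,x\cdot\xi)$ and $R_\theta$ are bounded in $\Ss(\langle\xi\rangle)$.

\section{Main results}

From now on Assumption~\ref{prof} is in force and $0<\delta<\delta_0$, where $\delta_0$ is small and depends only on the functions chosen there. The first result describes the classical dynamics.

\begin{theorem}\label{T1}\

\noindent 1. The eigenvalues of $d_k(x,\xi)$ are independent of $k$ at every point of $T^*\R^3$.

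\noindent 2. If $|E'-E|\le\delta^2$, then $\mathcal T(E')$ contains a nonempty open subset of the energy surface $\{\lambda=E'\}$, on which $d\lambda\neq0$. In particular $\mathcal T(E')$ has positive Liouville measure.
\end{theorem}

\subsection{The case $k\ne0$}

With a twist, the trapped set produces neither narrow resonances nor accurate quasimodes.

\begin{theorem}\label{T2}
Let $k\neq0$. There is $a>0$ with the following properties.

\noindent 1. For every $\Lambda>0$ there is $\hbar_0>0$ such that, for $0<\hbar<\hbar_0$, $\D_k$ has no resonance in
\[
[E-a,E+a]+i\Bigl[-\Lambda\hbar\log\frac1\hbar,\,0\Bigr].
\]

\noindent 2. For every $R>0$ there is $C>0$ such that
\[
\|u\|\le C\hbar^{-2}\|(\D_k-E')u\|
\]
for $0<\hbar\le1$, $E'\in[E-a,E+a]$ and all $u\in H^1$ supported in $\{r<R\}$.
\end{theorem}

\subsection{The case $k=0$}

Without the twist, the same classical system behaves as the Weyl heuristic suggests in at least this respect.

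\begin{theorem}\label{T3}
For all but countably many $\delta\in(0,\delta_0)$ the operator $\D_0$ has, for every small $\hbar$, a resonance $z(\hbar)$ with
\[
\re z(\hbar)=E+\Oc(\hbar),\qquad \im z(\hbar)=\Oc(\hbar^\infty).
\]
\end{theorem}

\section{Properties of the twisted Hamiltonians}

Theorem~\ref{T2} rests on two exact identities. The first says that $\D_k$ is axially symmetric up to a multiple of $S$.

\begin{lemma}\label{sym}
Let $J_k=J-\frac k2K\Gamma$. For all $s\in\R$,
\begin{equation}\label{symeq}
e^{-isJ_k}\,\D_k\,e^{isJ_k}=\D_k-\frac{\hbar ks}2\,S .
\end{equation}
The same identity holds with $\D_k^{i\theta}$ in place of $\D_k$.
\end{lemma}

\begin{proof}
As $J$ commutes with $K\Gamma$, we have $e^{-isJ_k}=e^{iksK\Gamma/2}e^{-isJ}$. All terms of $\D_k$ commute with $J$ except
\[
T=\frac\delta r\chi(y)\phi(\omega_3)e^{ik\varphi\Gamma}\beta\Sigma_3 ,
\]
and $e^{-isJ}Te^{isJ}=e^{-iks\Gamma}T$.

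Now conjugate by $e^{iksK\Gamma/2}$. The terms of $U_k$ without $\beta$ are unchanged, and those with $\beta$ are multiplied on the left by $e^{iksK\Gamma}$. On $\supp T$ we have $K=1$, so $T$ is restored. On the supports of $M$ and $\phi(-\omega_3)$ we have $K=0$, so the other two terms with $\beta$ are unchanged. Finally, the kinetic term acquires the summand $-\frac12\hbar ks\,\Gamma\alpha\cdot\nabla K=-\frac12\hbar ksS$. This proves \eqref{symeq}.

The field $F$ is radial and vanishes on a ball containing $\supp K$. Hence $\mathcal U_\mu$ commutes with $e^{isJ_k}$ and $S$. The identity therefore holds for $\D_k^\mu$ with $\mu$ real, and by analyticity for $\mu=i\theta$.
\end{proof}

\begin{proposition}\label{iso}
Let $k\ne0$, and let $\theta$ and $z$ be as in \textup{(P)}. If $z$ is a resonance of $\D_k$, then $\D_k^{i\theta}+\tau S-z$ has a nontrivial kernel in $H^1$ for every $\tau\in\C$.
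\end{proposition}

\begin{proof}
Multiplication by $S$ is compact from $H^1$ to $L^2$. So these operators form an entire family of Fredholm operators of index zero. For real $\tau$ they are unitarily equivalent to $\D_k^{i\theta}-z$, by Lemma~\ref{sym} and because $k\neq0$. They are thus not invertible for any real $\tau$. By the analytic Fredholm theorem they are not invertible for any $\tau\in\C$. As the index is zero, the kernel is nontrivial.
\end{proof}

The second identity shows that $\delta S$ is exactly what the virial commutator needs in order to be positive.

\begin{lemma}\label{vir}
There is $q>0$ such that
\begin{equation}\label{vireq}
\Cc(x\cdot\xi)+\delta S=\D_k-E+Q(x),
\end{equation}
where $Q$ is a bounded Hermitian matrix function with $Q\ge q$.
\end{lemma}

\begin{proof}
We have $\Cc(x\cdot\xi)=-i\hbar\alpha\cdot\nabla-r\partial_rU_k=\D_k-\partial_r(rU_k)$. By \eqref{U}, the identity \eqref{vireq} holds with
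\[
Q=\frac{n'(y)}r-(rM)'\beta+\delta\Bigl(S-\frac1r\partial_y(\chi W_k)\Bigr).
\]
We check positivity in three regions.

For $0\le y\le4$ we have $M=0$ and $\chi=\tilde\chi=1$. Since $r\nabla\omega_3=e_3-\omega_3\omega$, formulas \eqref{W} and \eqref{K} give $S=r^{-1}\partial_yW_k$. Hence
\[
Q=n'(y)/r\ge\delta e^{-4}\Bigl(\frac1\pi-\frac14\Bigr)>0 .
\]
For $r\le R_1$ and $y\notin[0,4]$ we have $Q=e^{-y}n_0'(y)+\Oc(\delta)$, uniformly in $k$. The first term has a positive lower bound there, because it equals $E$ near the origin. So $Q$ is bounded below by a positive constant if $\delta_0$ is small.

For $r\ge R_1$ we have $Q=E-(rM)'\beta$, and Assumption~\ref{prof}(vi) applies.
\end{proof}

\section{Closed orbits and quasimodes}

This section is needed only for Theorem~\ref{T3}. We quote two results. The first is the construction of quasimodes on a stable closed orbit, due to Ralston \cite{Ra}. In the form below it follows from the semiclassical Birkhoff normal form; see \cite{GP}. The lower order symbols enter only through linear transport equations along the orbit, which gives the stated uniformity.

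\begin{proposition}\label{beam}
Let $p\sim\sum_N\hbar^Np_N$ be a real, scalar, compactly supported symbol on $T^*\R^2$. Let $\gamma\subset\{p_0=E\}$ be a closed orbit of $p_0$ whose linearized Poincar\'e map has eigenvalues $e^{\pm i\vartheta}$, with $\vartheta/2\pi$ real and irrational. Then for small $\hbar$ there are real numbers $E(\hbar)=E+\Oc(\hbar)$ and normalized $v(\hbar)\in L^2(\R^2)$, microlocalized on $\gamma$, with
\[
\|(p^w-E(\hbar))v(\hbar)\|=\Oc(\hbar^\infty).
\]
This is uniform if the $p_N$, $N\ge1$, depend smoothly on a parameter in a compact interval.
\end{proposition}

The second is the Dirac version of the theorem of Tang and Zworski \cite{TZ} and Stefanov \cite{St99}. It is the case of one quasimode in Kungsman and Melgaard \cite[Theorem 7.2]{KM}.

\begin{proposition}\label{qr}
Let $\V$ be smooth, Hermitian and compactly supported, and let $E(\hbar)$ stay in a compact subset of $(m,\infty)$. Suppose that $u(\hbar)\in H^1$ is normalized in $L^2$, is supported in a fixed ball, and satisfies $\|(\D-E(\hbar))u(\hbar)\|=\Oc(\hbar^\infty)$. Then for small $\hbar$ there is a resonance of $\D$ at distance $\Oc(\hbar^\infty)$ from $E(\hbar)$.
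\end{proposition}

To pass from systems to scalar symbols we use the following standard reduction; compare \cite[Section 3]{HS90}.

\begin{lemma}\label{red}
Let $b=b_0+\hbar b_1$ be a Hermitian matrix symbol, and let $p_0$ be an eigenvalue of $b_0$ which is simple near an embedded circle $\gamma$. Near $\gamma$ there are formal power series in $\hbar$, a column $e$ and a real scalar $p=p_0+\Oc(\hbar)$, such that
\[
b\#e=e\#p,\qquad e^*\#e=1 .
\]
\end{lemma}

\begin{proof}
Complex line bundles over a circle are trivial, so there is a smooth unit eigenvector $e_0$ near $\gamma$. Start with $e=e_0$ and $p=p_0$. Suppose that $b\#e-e\#p=\hbar^N\rho+\Oc(\hbar^{N+1})$. Put $p_N=e_0^*\rho$ and solve $(b_0-p_0)e_N=p_Ne_0-\rho$, which is possible because the right side is orthogonal to $e_0$. Adding $\hbar^Ne_N$ to $e$ and $\hbar^Np_N$ to $p$ removes the error of order $N$. This gives the first equation.

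Now replace $e$ by $e\#(e^*\#e)^{-1/2}$, the power being taken with respect to $\#$, and conjugate $p$ accordingly. Then both equations hold, and $p=e^*\#b\#e$ is real.
\end{proof}

\section{Proofs of the main results}

\subsection{Absence of resonances when $k\neq0$}

\begin{proof}[Proof of Theorem~\ref{T2}]
1. Let $\rho_0=\sup\|U_k-E\|$. Choose a real $\psi\in C_0^\infty(\R^3)$ with $\psi(\xi)=1$ for $|\xi|\le\rho_0+2$, and split
\[
x\cdot\xi=f\,x\cdot\xi+g+b,\qquad
g=(1-f)\psi(\xi)\,x\cdot\xi,\qquad b=(1-f)(1-\psi(\xi))\,x\cdot\xi .
\]
Then $g\in C_0^\infty(T^*\R^3)$ and $b\in\Ss(\langle\xi\rangle)$. By Lemma~\ref{vir},
\[
B:=\Cc(f\,x\cdot\xi+g)+\delta S=\D_k-E+Q-\Cc(b).
\]
The symbol of $\Cc(b)$ equals $\{d_k,b\}$ modulo $\hbar\Ss(\langle\xi\rangle)$. This bracket lies in $\Ss(\langle\xi\rangle)$ and vanishes for $|\xi|\le\rho_0+2$. For $|\xi|\ge\rho_0+1$ the matrix $d_k-E$ is invertible, with inverse $\Oc(\langle\xi\rangle^{-1})$. Hence $\{d_k,b\}(d_k-E)^{-1}\in\Ss(1)$, and the calculus gives
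\begin{equation}\label{B}
B=Q+B_1(\D_k-E)+\Oc_{H^1\to L^2}(\hbar),\qquad \|B_1\|\le C_1 .
\end{equation}
Put
\[
a=\min\Bigl(a_0,\frac q{4C_1},\frac q2\Bigr),\qquad c_1=\min\Bigl(c_0,\frac q2\Bigr).
\]
These constants do not depend on $\Lambda$. Given $\Lambda$, let $\theta=c_1^{-1}\Lambda\hbar\log(1/\hbar)$.

Suppose that $z\in[E-a,E+a]+i[-c_1\theta,0]$ is a resonance. By Proposition~\ref{iso} with $\tau=-i\theta\delta$, it is an eigenvalue of
\[
P=e^{-\theta g^w/\hbar}\bigl(\D_k^{i\theta}-i\theta\delta S\bigr)e^{\theta g^w/\hbar}.
\]
Since $\frac\theta\hbar[\D_k,g^w]=-i\theta\,\Cc(g)$, formula \eqref{taylor} and Lemma~\ref{conj} give
\begin{equation}\label{P}
P=\D_k-i\theta B+\Oc_{H^1\to L^2}(\theta^2).
\end{equation}
Let $u\in H^1$ satisfy $Pu=zu$ and $\|u\|=1$. By \eqref{P}, $\|(\D_k-z)u\|\le C\theta\|u\|_{H^1}$. Combined with the elliptic estimate $\|u\|_{H^1}\le C(\|\D_ku\|+\|u\|)$, this yields for small $\hbar$
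\[
\|u\|_{H^1}\le C,\qquad \|(\D_k-E)u\|\le a+C\theta .
\]
Take the imaginary part of $z=\langle Pu,u\rangle$. As $\D_k$ is symmetric, \eqref{B} and \eqref{P} give
\[
\im z=-\theta\re\langle Bu,u\rangle+\Oc(\theta^2)
\le-\theta\bigl(q-C_1a-o(1)\bigr)\le-\theta\Bigl(\frac{3q}4-o(1)\Bigr).
\]
For small $\hbar$ this contradicts $\im z\ge-c_1\theta\ge-q\theta/2$.

\medskip
2. Differentiating \eqref{symeq} at $s=0$ gives $\frac i\hbar[\D_k,J_k]=-\frac k2S$. By Lemma~\ref{vir}, the symmetric operator $A=(x\cdot\xi)^w-\frac{2\delta}kJ_k$ therefore satisfies
\[
\frac i\hbar[\D_k,A]=\D_k-E+Q .
\]
By density we may assume that $u$ is smooth. Put $v=(\D_k-E')u$. The support condition and the elliptic estimate give $\|Au\|\le C\hbar^{-1}(\|u\|+\|v\|)$. Since $|E'-E|\le q/2$, pairing the commutator identity with $u$ gives
\[
\frac q2\|u\|^2\le\|v\|\,\|u\|+\frac2\hbar\|v\|\,\|Au\|\le C\hbar^{-2}\|v\|\,(\|u\|+\|v\|).
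\]
This proves the claim when $\|v\|\le\|u\|$. Otherwise the claim is trivial.
\end{proof}

\subsection{The trapped set}

\begin{proof}[Proof of Theorem~\ref{T1}, part 1]
Where $\chi(y)\phi(\omega_3)=0$ we have $d_k=d_0$. At all other points $M=0$ and $\phi(-\omega_3)=0$, so that
\[
d_k=e^{ik\varphi\Gamma/2}\,d_0\,e^{-ik\varphi\Gamma/2}
\]
for any determination of $\varphi$.
\end{proof}

For the rest of the paper we may therefore take $k=0$.

\subsubsection{The largest eigenvalue}

Write $\zeta=r\xi=\eta\omega+\varpi$ with $\varpi\perp\omega$. Then $\xi\cdot dx=\eta\,dy+\varpi\cdot d\omega$, so $(y,\omega;\eta,\varpi)$ are canonical variables on $T^*(\R\times S^2)$. Put
\[
L=|\varpi|,\qquad j=(\omega\times\varpi)_3=(x\times\xi)_3 .
\]
The vectors $\omega$, $\varpi/L$ and $\omega\times\varpi/L$ are orthonormal. So for $|j|<L$ we can define an angle $\ell$ by
\begin{equation}\label{ell}
\omega_3=\sqrt{1-j^2/L^2}\,\sin\ell,\qquad \varpi_3/L=\sqrt{1-j^2/L^2}\,\cos\ell .
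\end{equation}
We work near the compact set
\[
X=\{\,|y-2|\le\tfrac34,\ \eta=0,\ L=1,\ 0.6\le j\le0.7\,\}.
\]

\begin{lemma}\label{eig}
On a neighbourhood of $X$ which is independent of $\delta$, the eigenvalue $\lambda$ is simple and
\begin{equation}\label{lam}
r(\lambda-E)=|\zeta|-1+\delta\bigl(\nu-n_1(y)\bigr)+\delta^2\rho .
\end{equation}
Here $\rho$ is smooth in all variables up to $\delta=0$, and $\nu$ is smooth, positive and independent of $\delta$, with
\begin{equation}\label{dnu}
\partial_y\nu=\kappa'(\omega_3)\,|\varpi_3|/|\zeta| .
\end{equation}
\end{lemma}

\begin{proof}
For $1<y<3$ we have $r(d_0-E)=\alpha\cdot\zeta+\delta W_0-1-\delta n_1$. The eigenspace of $\alpha\cdot\zeta$ for the eigenvalue $|\zeta|$ has the orthonormal basis $f_\pm\otimes s_\pm$, where $\sigma_3f_\pm=\pm f_\pm$ and $(\sigma\cdot\zeta)s_\pm=\pm|\zeta|s_\pm$.

In this basis the compression of $\Sigma\cdot(e_3-\omega_3\omega)$ is diagonal, with entries $\pm\varpi_3/|\zeta|$. The compression of $\beta\Sigma_3$ is off-diagonal, with entries of modulus $(1-\zeta_3^2/|\zeta|^2)^{1/2}$. So the compression $W^+$ of $W_0$ has eigenvalues $\pm\nu$, where $\nu\geq0$ and
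\[
\nu^2=\bigl(1+y\kappa'(\omega_3)\bigr)^2\frac{\varpi_3^2}{|\zeta|^2}
+\phi(|\omega_3|)^2\Bigl(1-\frac{\zeta_3^2}{|\zeta|^2}\Bigr).
\]
On $X$ the first term is positive unless $\varpi_3=0$. In that case $\zeta_3=0$ and $|\omega_3|=\sqrt{1-j^2}\in[0.7,0.8]$, so the second term is positive. Thus $\nu>0$ near $X$. Formula \eqref{dnu} follows because $\kappa'(\omega_3)$ and $\phi(|\omega_3|)$ have disjoint supports.

For small $\delta$, the two largest eigenvalues of $\alpha\cdot\zeta+\delta W_0$ are separated from the other two. Locally they are the eigenvalues of a Hermitian $2\times2$ matrix $|\zeta|+\delta(W^++\delta R)$, with $R$ smooth up to $\delta=0$. The eigenvalues of $W^+$ are simple, so those of $W^++\delta R$ are simple and smooth. This gives \eqref{lam}.
\end{proof}

\subsubsection{The return map}

Fix $E'$ with $|E'-E|\le\delta^2$ and put $H=r(\lambda-E')$. Then $H$ has the form \eqref{lam}, uniformly in $E'$. The trajectories of $\lambda$ on $\{\lambda=E'\}$ are those of $H$ on $\{H=0\}$, up to a change of time by the factor $r$.

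The function $H$ is invariant under rotations about $e_3$. Hence $j$ is conserved, and $H$ depends only on $(y,\eta,\ell,L,j)$. The flow of $L$ is the unit speed geodesic flow on $S^2$, along which $\dot\ell=1$. Therefore $(y,\ell;\eta,L)$ are canonical variables for the reduced system at fixed $j$. By Lemma~\ref{eig} its equations include
\[
\dot\ell=\frac L{|\zeta|}+\Oc(\delta),\qquad
\dot y=\frac\eta{|\zeta|}+\Oc(\delta),\qquad
\dot\eta=\delta\bigl(n_1'(y)-\partial_y\nu\bigr)+\Oc(\delta^2).
\]
Put $\delta=\ve^2$ and $\eta=\ve Z$, with $|Z|\le1$. By the implicit function theorem, $H=0$ determines $L=1+\Oc(\ve^2)$ as a smooth function of the other variables. Using $\ell$ as time, we obtain from \eqref{ell} and \eqref{dnu}
\begin{equation}\label{slow}
\begin{aligned}
\frac{dy}{d\ell}&=\ve Z+\Oc(\ve^2),\\
\frac{dZ}{d\ell}&=\ve\Bigl(n_1'(y)-\Bigl|\frac d{d\ell}\,\kappa\bigl(\sqrt{1-j^2}\,\sin\ell\bigr)\Bigr|\Bigr)+\Oc(\ve^2).
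\end{aligned}
\end{equation}
Here and below the remainders are estimated with all derivatives, uniformly in $E'$ and $j\in[0.6,0.7]$.

Consider the pendulum Hamiltonian and the disc
\[
h_0(y,Z)=\tfrac12Z^2-\tfrac14\cos(y-2),\qquad
\Delta=\{\,|y-2|\le\tfrac12,\ h_0\le-\tfrac14\cos\tfrac12\,\}.
\]

\begin{lemma}\label{ret}
For small $\ve$, the map $\Psi$ from $\{\ell=0\}$ to $\{\ell=2\pi\}$ is an area preserving embedding of $\Delta$ into the $(y,Z)$-plane, and
\begin{equation}\label{Psi}
\Psi(y,Z)=(y,Z)+2\pi\ve\bigl(Z,\,-\tfrac14\sin(y-2)\bigr)+\Oc(\ve^2).
\end{equation}
\end{lemma}

\begin{proof}
During one period $y$ and $Z$ change by $\Oc(\ve)$, so solutions starting in $\Delta$ stay where \eqref{slow} is valid. Since $\sqrt{1-j^2}>\frac14$, the function $\kappa(\sqrt{1-j^2}\sin\ell)$ has total variation $2$ over a period. Also $2\pi n_1'(y)-2=-\frac{\pi}2\sin(y-2)$. Integrating \eqref{slow} now gives \eqref{Psi}. Finally, $\Psi$ is a Poincar\'e map of a Hamiltonian flow on an energy level, so it is injective and preserves $d\eta\wedge dy$.
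\end{proof}

\subsubsection{Invariant curves}

\begin{proof}[Proof of Theorem~\ref{T1}, part 2]
Fix a closed annulus in the interior of $\Delta$ bounded by two level curves of $h_0$, and let $\Delta_0$ be the open disc that it surrounds. On the annulus use as coordinates the angle variable $\vartheta$ of the pendulum and its frequency $\Omega$. This is possible because the period of a pendulum has positive derivative with respect to the amplitude.

By \eqref{Psi}, $\Psi$ differs by $\Oc(\ve^2)$ from the flow of $h_0$ at time $2\pi\ve$. Hence
\[
\Psi(\vartheta,\Omega)=\bigl(\vartheta+2\pi\ve\,\Omega+\Oc(\ve^2),\ \Omega+\Oc(\ve^2)\bigr).
\]
A Jordan curve going round the annulus and its image under $\Psi$ bound domains of equal area. These domains overlap, since $\Psi(\Delta_0)$ meets $\Delta_0$. So the two curves intersect. Proposition~\ref{twist} therefore applies for small $\ve$, uniformly in $j$ and $E'$, and gives an invariant Jordan curve round the annulus. The domain inside this curve contains $\Delta_0$ and is mapped onto itself by $\Psi$.

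It follows that every trajectory in $\{\lambda=E'\}$ which starts with
\[
\ell=0,\qquad (y,Z)\in\Delta_0,\qquad 0.6<j<0.7
\]
stays within $\Oc(\ve)$ of $X$ for all positive and negative times. There $\lambda$ is simple, by Lemma~\ref{eig}. These initial points form a nonempty open subset of the hypersurface $\{\ell=0\}$ of the energy surface. Since $\dot\ell\ne0$, we have $d\lambda\neq0$ along the trajectories, and they fill an open subset of the energy surface.
\end{proof}

\subsection{Existence of resonances when $k=0$}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $E'=E$ and $j=2/3$. The map $(\Psi-\mathrm{id})/\ve$ is smooth up to $\ve=0$, where it has a nondegenerate zero at $(2,0)$. So $\Psi$ has a fixed point which depends smoothly on $\ve$. By \eqref{Psi} the eigenvalues of $d\Psi$ at this point are $1\pm i\pi\ve+\Oc(\ve^2)$, and they are smooth in $\ve$. Their product is $1$, so they equal $e^{\pm i\vartheta(\ve)}$ with $\vartheta$ real, $\vartheta(0)=0$ and $\vartheta'(0)=\pi$. Hence $\vartheta(\ve)/2\pi$ is irrational for all but countably many small $\ve$. Fix such an $\ve$, and let $\gamma$ be the corresponding closed orbit of the reduced system. It avoids the axis because $j\ne0$.

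Let $(\varrho,\varphi,x_3)$ be cylindrical coordinates. Choose $l\in\Z+\frac12$ such that $\hbar l=j+\hbar s$ with $s\in[0,1]$, and consider spinors
\begin{equation}\label{sep}
u=\varrho^{-1/2}e^{i\varphi(l-\Sigma_3/2)}\,\tilde u(\varrho,x_3).
\end{equation}
The operator $\D_0$ commutes with $J$. On spinors \eqref{sep} it acts on $\tilde u$ as the operator with Weyl symbol $b_0+\hbar b_1$, where
\[
b_0=\alpha_1\xi_\varrho+\alpha_2\frac j\varrho+\alpha_3\xi_3+U_0(\varrho,0,x_3),\qquad b_1=\frac s\varrho\,\alpha_2 .
\]
The largest eigenvalue $p_0$ of $b_0$ is the reduction of $\lambda$ at angular momentum $j$, and it is simple near $\gamma$.

Apply Lemma~\ref{red}, sum the formal series by Borel's lemma, and cut them off outside a neighbourhood of $\gamma$. The resulting symbols $e$ and $p$ depend smoothly on $s$. Let $E(\hbar)$ and $v(\hbar)$ be given by Proposition~\ref{beam}. Put $\tilde u=\chi_0e^wv$, where $\chi_0\in C_0^\infty(\{\varrho>0\})$ equals $1$ near the spatial projection of $\gamma$. Since $v$ is microlocalized on $\gamma$, Lemma~\ref{red} gives
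\[
\|\tilde u\|=1+\Oc(\hbar^\infty),\qquad
\bigl\|\bigl((b_0+\hbar b_1)^w-E(\hbar)\bigr)\tilde u\bigr\|=\Oc(\hbar^\infty).
\]
After normalization, the spinor \eqref{sep} satisfies the hypotheses of Proposition~\ref{qr}. This gives the required resonance.
\end{proof}

\appendix
\section{The small twist theorem}

We use Moser's invariant curve theorem in the version that allows an arbitrarily small twist \cite{Mo}; see also \cite{Or}.

\begin{proposition}\label{twist}
Let $\mathcal A=(\R/2\pi\Z)\times[\Omega_1,\Omega_2]$. There are an integer $N$ and a number $c>0$ such that the following holds for every $t\in(0,1]$. Let
\[
\Psi(\vartheta,\Omega)=\bigl(\vartheta+t\Omega+tF_1(\vartheta,\Omega),\ \Omega+tF_2(\vartheta,\Omega)\bigr)
\]
be a smooth embedding of $\mathcal A$ into $(\R/2\pi\Z)\times\R$ with $\|F_1\|_{C^N}+\|F_2\|_{C^N}<c$. Suppose that every Jordan curve going round $\mathcal A$ meets its image. Then $\Psi$ has an invariant Jordan curve going round $\mathcal A$.
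\end{proposition}

\end{document}
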